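\documentclass[11pt]{amsart}

\usepackage[top=30mm, bottom=30mm, left=30mm, right=30mm]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\WP}{WP}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Reflections and Weil--Petersson geodesics on the modular surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gadre proved that the Weil--Petersson and hyperbolic geodesic segments between two points in the thick part of the universal cover of the modular surface fellow travel away from their cusp excursions.
We give a short proof.
The edges of the Farey tessellation are mirrors for both metrics, so the two segments run through the same sequence of Farey triangles.
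Well inside a run of triangles with a common vertex, both segments lie in the horoball at that vertex.
These two facts imply the theorem.
The argument uses no curvature bounds, no asymptotic expansion of the metric and no quasi-geodesics.
\end{abstract}

\maketitle

\section{Introduction}

The modular surface is the moduli space of once-punctured tori, and so it carries the Weil--Petersson (WP) metric as well as the hyperbolic metric.
Gadre \cite{Gad} showed that geodesic segments of the two metrics with the same endpoints stay uniformly close outside the cusps.
We derive this from the reflection symmetries that the two metrics share.

To state the result, identify the universal cover $\mathbb{D}$ of the modular surface with the upper half-plane $\{z = x+iy : y>0\}$.
Fix $h \geqslant 1$ and let $\mathcal{H}$ be the $\PSL_2(\mathbb{Z})$-orbit of the open horoball $\{y>h\}$.
The horoballs in $\mathcal{H}$ are pairwise disjoint, and the complement of their union is the \emph{thick part}.
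The collection used in \cite{Gad} is of this form, with $h$ large.

Let $\gamma$ be a geodesic segment, in either metric, between points $p$ and $q$ of the thick part.
A \emph{thick-thin decomposition} of $\gamma$ is a subdivision
\begin{equation}\label{e.decompose}
\gamma = [u_0,u_1] \cup [u_1,u_2] \cup \dots \cup [u_{2k},u_{2k+1}], \qquad u_0 = p, \quad u_{2k+1} = q,
\end{equation}
in which consecutive points may coincide, such that
\begin{itemize}
\item every segment $[u_{2r},u_{2r+1}]$, $0 \leqslant r \leqslant k$, lies in the thick part, and
\item every \emph{excursion} $(u_{2r-1},u_{2r})$, $1 \leqslant r \leqslant k$, is empty or lies in one horoball of $\mathcal{H}$.
\end{itemize}
Two segments \emph{$R$-fellow travel} if they have continuous non-decreasing parametrisations over a common interval that are within distance $R$ at all times.
In particular, their Hausdorff distance and the distances between corresponding endpoints are at most $R$.

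We write $\gamma_{\WP}[p,q]$ and $\gamma_{\hyp}[p,q]$ for the two geodesic segments from $p$ to $q$.
The following is the main theorem of \cite{Gad}.

\begin{theorem}\label{t.main}
For every $h \geqslant 1$ there is $R>0$ with the following property.
If $p \neq q$ lie in the thick part, then $\gamma_{\WP}[p,q]$ and $\gamma_{\hyp}[p,q]$ have thick-thin decompositions with the same number of pieces, given by points $u_0,\dots,u_{2k+1}$ and $v_0,\dots,v_{2k+1}$ respectively, such that $[u_{2r},u_{2r+1}]$ and $[v_{2r},v_{2r+1}]$ $R$-fellow travel in both metrics for $r=0,\dots,k$.
\end{theorem}

The proof is best seen in the Farey tessellation.
A geodesic cannot cross a mirror and come back, since the reflected arc would be a second geodesic with the same endpoints.
Hence the two segments visit the same Farey triangles in the same order, and we can run them on a common clock that counts triangles.
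The thick part of a triangle is compact, so the segments are close whenever both are in the thick part at nearby times.
What remains is to show that one segment cannot linger in the thick part while the other makes a long excursion.
For the WP segment this holds because the way through the cusp is shorter.

\subsection{Earlier work:}
The only earlier proof of Theorem \ref{t.main} that we know is in \cite[Section 2]{Gad}.
It compares WP and hyperbolic horocycles by means of Wolpert's expansions, and controls the projection to a horocycle by $\mathrm{CAT}(-\kappa)$ comparison.
Adapting an argument of Gadre, Maher and Tiozzo, it then shows that geodesics project to quasi-geodesics of the thick part.
It concludes with the \v{S}varc--Milnor lemma and the stability of quasi-geodesics.
None of these steps is needed here.

The ingredients that we use instead are familiar.
Brock and Margalit \cite[Section 3.1]{BM} observed that Farey edges are WP geodesics because they are fixed by reflections, and convexity of half-spaces is a standard device for reflection groups.
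The coding of hyperbolic geodesics by Farey triangles is that of Series \cite{Ser}, and the introduction of \cite{Gad} uses the Farey picture to explain the theorem informally.
Lemma \ref{l.diameter} is a version of the estimate behind Wolpert's proof of incompleteness \cite{Wol75}.
Pollicott, Weiss and Wolpert \cite[proof of Proposition 2.2]{PWW} compare a twisting geodesic with the path through the cusp, as we do in Lemma \ref{l.high}.
Our contribution is to combine these into a direct proof.

\subsection{Other metrics and other moduli spaces:}
The proof applies to any Riemannian metric with the properties (W1) and (W2) below for which the sets $\{y \geqslant s\}$ have finite diameters tending to zero as $s \to \infty$.
It depends on the reflections, so it does not address the extension to general WP-type metrics proposed in \cite{Gad}.
Nor do we revisit the results of that paper on the shape of excursions and on the circle map.
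For related results in higher dimensional Teichm\"uller spaces, see \cite[Theorem 1.3]{BMM} on geodesics that stay in the thick part, and \cite[Section 3]{MM} on the relation between short curves and twisting.

\section{Fellow traveling in the thick part}\label{s.fellow}

\subsection{The WP metric in upper half-plane co-ordinates:}
Let $G = \PGL_2(\mathbb{Z})$ be the group generated by $\PSL_2(\mathbb{Z})$ and $z \mapsto -\bar z$.
It preserves $\mathcal{H}$.
We quote two classical facts.
\begin{itemize}
\item[(W1)] The WP metric is a real-analytic Riemannian metric on $\mathbb{D}$, invariant under $G$.
\item[(W2)] Any two points of $\mathbb{D}$ are joined by a unique WP geodesic segment, and its length is the WP distance between them.
\end{itemize}
For the invariance, see \cite[Sections 1 and 3]{BM}.
Analyticity can be read off from the fact that the metric is conformal and has area form $\frac12 d\ell \wedge d\tau$ in the real-analytic Fenchel--Nielsen co-ordinates; see \cite[Sections 2 and 4]{PWW}.
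Property (W2) is due to Wolpert \cite{Wol87}; see also \cite[Introduction]{Wol03}.
The hyperbolic metric has both properties too.

We need one estimate, and we include its proof.
Let $D(s)$ be the WP diameter of $\{y \geqslant s\}$.

\begin{lemma}\label{l.diameter}
$D(s)$ is finite for all $s>0$, and $D(s) \to 0$ as $s \to \infty$.
\end{lemma}

\begin{proof}
The point $z$ represents the torus $\mathbb{C}/(\mathbb{Z}+z\mathbb{Z})$ punctured at $0$.
Let $\rho\,|d\zeta|$ be its hyperbolic metric.
The cotangent space at $z$ is spanned by $d\zeta^2$, whose squared WP norm is by definition $\int \rho^{-2}\,dA$.
The vector $\partial/\partial z$ has the constant Beltrami coefficient $i/(2y)$, which pairs with $d\zeta^2$ to give $i/2$.
So $ds_{\WP}^2 = |dz|^2 / (4\int \rho^{-2}\,dA)$.

The cylinder $\{0<\im \zeta<y\}/\mathbb{Z}$ embeds in the punctured torus.
On it, the Schwarz lemma gives $\rho^{-1} \geqslant (y/\pi)\sin(\pi \im\zeta/y)$.
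Hence $\int \rho^{-2}\,dA \geqslant y^3/(2\pi^2)$ and
\[
ds_{\WP} \leqslant c\, y^{-3/2}\,|dz|, \qquad c = \pi/\sqrt{2}.
\]
Join two points of $\{y \geqslant s\}$ by going up to height $Y$, across, and down.
Letting $Y \to \infty$ gives $D(s) \leqslant 4c/\sqrt{s}$.
\end{proof}

\subsection{Mirrors:}
A \emph{mirror} is the fixed line of a reflection in $G$.
For example, the semicircles $|z-m|=1$ with $m \in \mathbb{Z}$ are mirrors.
So are the \emph{Farey edges}, the images of the imaginary axis under $G$.
These edges are pairwise disjoint and cut $\mathbb{D}$ into ideal triangles, which $G$ permutes transitively.
We take the triangles to be closed in $\mathbb{D}$.
The edges that end at $\infty$ are the lines $x=m$ with $m \in \mathbb{Z}$, and all other edges lie in $\{y \leqslant 1/2\}$.
Consequently an edge or a triangle meets only the horoballs at its own vertices, and the thick part of a triangle is compact.

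\begin{lemma}\label{l.convex}
A closed half-plane bounded by a mirror is convex in both metrics.
\end{lemma}

\begin{proof}
Suppose that a geodesic segment with endpoints in the half-plane leaves it.
Then it has a sub-segment with endpoints on the mirror and interior outside the half-plane.
The reflection of this sub-segment is a different geodesic with the same endpoints, contrary to (W2).
\end{proof}

\begin{lemma}\label{l.high}
There is an integer $N \geqslant 3$, depending only on $h$, with the following property.
If a geodesic segment $\gamma$, in either metric, joins the line $x=-N$ to the line $x=N$, then every point $w \in \gamma$ with $|x(w)| \leqslant 1$ has $y(w)>h$.
\end{lemma}

\begin{proof}
A hyperbolic $\gamma$ lies on a semicircle whose diameter contains $[-N,N]$.
So $y(w)^2 \geqslant N^2-1$, and any $N \geqslant h+1$ will do.

For the WP metric we first choose constants.
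The metric is invariant under $z \mapsto z+1$, so on each band $0< y_0 \leqslant y \leqslant y_1$ it is at least a positive multiple of the Euclidean metric.
In particular, the WP distance $\epsilon$ from $\{y \leqslant h\}$ to $\{y \geqslant h+1\}$ is positive.
By Lemma \ref{l.diameter}, fix $s \geqslant h+1$ with $D(s)<\epsilon$.
Then fix $\lambda>0$ with $ds_{\WP} \geqslant \lambda |dz|$ on the band $1/2 \leqslant y \leqslant s$.

Suppose that $y(w) \leqslant h$.
The segment $\gamma$ cannot meet $\{y \geqslant s\}$ both before and after $w$, because the sub-segment in between would have length at least $2\epsilon>D(s)$.
So on one side of $w$ it stays below height $s$.
Follow that side from $w$ until it first reaches $|x|=N-1$, and call this arc $\sigma$.

For every integer $m$ with $|m| \leqslant N-1$, both endpoints of $\gamma$ satisfy $|z-m| \geqslant 1$.
By Lemma \ref{l.convex}, so does every point of $\gamma$.
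Each point of $\sigma$ has $|x-m| \leqslant 1/2$ for some such $m$, and therefore has $y \geqslant \sqrt{3}/2$.
Thus $\sigma$ lies in the band $1/2 \leqslant y \leqslant s$.
Since it realises the distance between its endpoints,
\[
\lambda (N-2) \leqslant \operatorname{length}_{\WP}(\sigma) \leqslant D(1/2).
\]
This is false once $N>2+D(1/2)/\lambda$.
\end{proof}

\subsection{A common clock:}
Fix distinct points $p,q$ in the thick part.
Let $e_1,\dots,e_n$, where $n \geqslant 0$, be the Farey edges that have $p$ and $q$ strictly on opposite sides, in the order in which $\gamma_{\hyp}[p,q]$ crosses them.
They cut $\gamma_{\hyp}[p,q]$ into arcs that lie in triangles $T_0,\dots,T_n$, with $e_i = T_{i-1} \cap T_i$.

\begin{lemma}\label{l.clock}
There are parametrisations $\alpha$ of $\gamma_{\WP}[p,q]$ and $\beta$ of $\gamma_{\hyp}[p,q]$ by $[0,n+1]$ that both map $[i,i+1]$ into $T_i$ for $i=0,\dots,n$.
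In particular, $\alpha(i), \beta(i) \in e_i$ for $i = 1, \dots, n$.
\end{lemma}

\begin{proof}
The edge $e_1$ separates $p$ from $q$, and $e_{i+1}$ separates $e_i$ from $q$.
So either segment passes, in order, through distinct points $w_0=p$, $w_1 \in e_1$, \dots, $w_n \in e_n$, $w_{n+1}=q$.
Both $w_i$ and $w_{i+1}$ lie in $T_i$, which is convex by Lemma \ref{l.convex}.
Parametrise the arc between them by $[i,i+1]$.
\end{proof}

Let $A$ and $B$ be the sets of times at which $\alpha$ and $\beta$, respectively, are in the thick part.
Both contain $0$ and $n+1$.
Each is a finite union of closed intervals, possibly points.
Indeed, only finitely many horoballs meet $T_0 \cup \dots \cup T_n$, and by analyticity a geodesic segment either lies on a given horocycle or meets it finitely often.
A \emph{gap} of $A$ or $B$ is a component of its complement in $[0,n+1]$.
Since the horoballs are open and disjoint, during a gap the corresponding segment stays in a single horoball.

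\begin{proposition}\label{p.close}
Each of $A$ and $B$ lies in the closed $(N+1)$-neighbourhood of the other.
\end{proposition}

\begin{proof}
Suppose that $t \in B$ and that $J=[t-N-1,t+N+1]$ misses $A$.
Then $J$ lies in a gap of $A$, so $\alpha(J)$ lies in one horoball.
Applying an element of $G$, we may assume that this is $\{y>h\}$.

Put $m=\lfloor t \rfloor$.
The integers $i$ with $|i-m| \leqslant N$ belong to $J$, so the corresponding edges $e_i$ meet $\{y>h\}$ and are vertical.
They are distinct, and consecutive ones are sides of a common triangle.
After an integer translation, and possibly the reflection $z \mapsto -\bar z$, we therefore have
\[
e_i = \{x=i-m\} \qquad \text{for } |i-m| \leqslant N.
\]
Now $\beta([m-N,m+N])$ joins $x=-N$ to $x=N$, and $\beta(t) \in T_m \subset \{0 \leqslant x \leqslant 1\}$.
Lemma \ref{l.high} puts $\beta(t)$ in $\{y>h\}$, contradicting $t \in B$.
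The same argument applies with $\alpha$ and $\beta$ exchanged.
\end{proof}

\subsection*{Proof of Theorem \ref{t.main}:}
Fix a Farey triangle, and let $K$ be the thick part of the union of the finitely many triangles that can be reached from it by crossing at most $N+2$ edges.
The set $K$ is compact.
Let $R$ be the larger of its diameters in the two metrics; it depends only on $h$.
By Lemma \ref{l.clock} and the transitivity of $G$ on triangles, in both metrics
\begin{equation}\label{e.near}
d(\alpha(a),\beta(b)) \leqslant R \qquad \text{whenever } a \in A,\ b \in B \text{ and } |a-b| \leqslant N+1.
\end{equation}

To match up the pieces, we let $t$ run through $A \cup B$ and follow the nearest points of $A$ and of $B$.
These points can jump at the midpoints of gaps.
So cut each component of $A \cup B$ at all midpoints of gaps of $A$ or of $B$ that lie in its interior.
This gives closed intervals $I_0,\dots,I_k$, listed from left to right, with union $A \cup B$.
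For each $r$, some component of $A$ is a nearest one for every point of $I_r$.
Let $a_r \colon I_r \to A$ be the nearest point projection to that component, and define $b_r \colon I_r \to B$ in the same way.
These maps are continuous and non-decreasing.

Nearest points move to the right as $t$ does, and $a_r(t)=t$ for $t \in A \cap I_r$.
Hence the intervals $a_0(I_0),\dots,a_k(I_k)$ cover $A$ from left to right, overlapping at most in endpoints.
The open interval between two consecutive ones is empty or is a gap of $A$.
The same holds for $B$.
Thus
\[
[u_{2r},u_{2r+1}] = \alpha(a_r(I_r)), \qquad [v_{2r},v_{2r+1}] = \beta(b_r(I_r)), \qquad r=0,\dots,k,
\]
define thick-thin decompositions of the two segments with the same number of pieces.

Finally, let $t \in I_r$.
As $t \in A \cup B$, one of $a_r(t)$ and $b_r(t)$ equals $t$, and Proposition \ref{p.close} applied to the other gives
\begin{equation}\label{e.times}
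|a_r(t)-b_r(t)| \leqslant N+1.
\end{equation}
By (\ref{e.near}), the parametrisations $\alpha \circ a_r$ and $\beta \circ b_r$ stay within distance $R$ in both metrics.
\qed

\section{Matched excursions}

The construction also pairs each long excursion with an excursion into the same horoball.

\begin{corollary}
In the decompositions above, suppose that one of the excursions $(u_{2r-1},u_{2r})$ and $(v_{2r-1},v_{2r})$ contains at least $2N+4$ integer times, that is, crossings of the edges $e_i$.
Then the other is non-empty and lies in the same horoball.
\end{corollary}

\begin{proof}
By (\ref{e.times}), the entry times of the two excursions differ by at most $N+1$, and so do the exit times.
So the two time intervals share consecutive integers $i$ and $i+1$.
Each of the two horoballs then meets both $e_i$ and $e_{i+1}$, and so is the horoball at the unique common endpoint of these edges.
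\end{proof}

\end{document}
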